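# A short proof of "99% revenue via enhanced competition"

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Friedler and Rubinstein proved that selling $m$ independent items separately earns a $1-\varepsilon$ fraction of the optimal revenue from $n$ additive buyers once the number of buyers is multiplied by $O(\log(2+m/n))$. They also proved that this is tight, and that no extra buyers are needed when $m=o(n)$. We give a short proof of the whole theorem. We convert any multi-item mechanism directly into single-item auctions that earn at least as much, and check their feasibility with one application of Jensen's inequality. The proof uses no core–tail decomposition, duality benchmark, virtual values or ironing. We also give short proofs of their two bundling theorems.

## 1. Introduction

### Setting

A seller has $m$ items. Buyers are additive and quasi-linear. Each buyer's value for item $j$ is drawn from an arbitrary distribution $D_j$ on $[0,\infty)$, and all values are independent. As in [FFR18], *truthful* means Bayesian incentive compatible and interim individually rational.

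With $n$ buyers, we use the following notation.

- $\mathrm{Rev}_n$ is the supremum of the revenues of truthful mechanisms.
- $\mathrm{SRev}_n$ is the sum over items of the optimal single-item revenue.
- $\mathrm{BRev}_n$ is the optimal revenue from selling the grand bundle.
- $\mathrm{BVCG}_n\le \mathrm{BRev}_n$ is the revenue of the second-price auction for the grand bundle.

**Main Theorem** ([FFR18, Theorem 1.2]). *Fix $\varepsilon\in(0,1)$.*

*(a) $\mathrm{SRev}_N\ge(1-\varepsilon)\mathrm{Rev}_n$ for some $N=O(n\log(2+m/n))$.*

*(b) $\mathrm{SRev}_n\ge(1-\varepsilon)\mathrm{Rev}_n$ if $m/n$ is small enough in terms of $\varepsilon$.*

*(c) The bound on $N$ in (a) is tight up to a constant factor.*

### Previous proofs

The original proof uses different core–tail decompositions for (a) and (b). Part (b) also needs moment bounds for the components of a random graph.

The simplest previous proof that I know, and the strongest, is due to Beyhaghi and Weinberg [BW19]. They show that $n(2+\ln(1+m/n))$ extra buyers suffice even for $\varepsilon=0$. When $m\le n$, so do $5\sqrt{nm}+4(m-1)\le 9\sqrt{nm}$ extra buyers. The order $\sqrt{nm}$ is optimal for $\varepsilon=0$ and $m\ge2$ [DRWX24].

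The proof in [BW19] has three stages:

1. It imports the virtual-welfare upper bound on $\mathrm{Rev}_n$ from the duality framework of [CDW16, EFFTW17].
2. It uses ironed virtual values to reduce that bound to two experiments with order statistics, one for $m\ge n$ and one for $m\le n$.
3. It proves a separate stochastic dominance theorem for each experiment.

### What is new

Define

$$
c=\int_0^\infty\min\Big\{nm,\ \frac nr,\ \frac1{r^2}\Big\}\,dr=
\begin{cases}2\sqrt{nm}, & m\le n,\\ n\,\big(2+\ln(m/n)\big), & m\ge n.\end{cases}
$$

The minimum changes form at $r=1/\sqrt{nm}$ in the first case, and at $r=1/m$ and $r=1/n$ in the second.

**Theorem 1.** $\ \mathrm{Rev}_n\le \mathrm{SRev}_{n+\lceil c\rceil}$.

The main contribution is the proof of Theorem 1 in Section 2. It replaces the three stages above by one construction and one inequality, the same for all $n$ and $m$. It applies directly to irregular, atomic and unbounded distributions. The orders of growth are those of [BW19], and the constant $9$ improves to $2$.

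The only outside ingredient is Border's classical feasibility criterion for a *single* item, whose short proof is in the appendix. Section 3 deduces (a) and (b) and proves (c).

Section 4 is independent of the Main Theorem and covers the two remaining theorems of [FFR18], on bundling. There we extend an argument of Huang [Hua26] to prove

$$\mathrm{Rev}_1\le\mathrm{BVCG}_k+\frac4k\,\mathrm{SRev}_k,$$

which to my knowledge is new.

**Borrowed ideas.** Treating one favorite item as a single-item problem, and charging full value for the others, comes from [CMS15, HN12, CDW16]. Choosing the favorite by quantile comes from [EFFTW17]. Our posted prices are the mechanism counterpart of the step in [BW19] that rewrites a value as an average of virtual values.

### Conventions

For $t\in(0,1)$ let

$$v_j(t)=\max\{a\ge 0:\Pr_{X\sim D_j}[X\ge a]\ge t\}.$$

This function is nonincreasing and maps a uniform random variable to a sample of $D_j$. So we write buyer $i$'s value for item $j$ as $v_j(q_{ij})$, with independent uniform *quantiles* $q_{ij}$. Small quantiles mean high values. An auction may use quantiles, because the seller can draw a quantile conditionally on the reported value.

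It does not matter whether truthfulness is required for all value vectors or only on a set of probability one. Any other vector can be given its best option among opting out and the closure of the set of interim outcomes. This changes no other buyer's interim outcome.

## 2. Proof of Theorem 1

The case $m=1$ is trivial, so assume $m\ge2$. A buyer's *favorite* item is the one for which her quantile is smallest. It is almost surely unique.

### 2.1 Single-item menus

A *menu* for an item with value function $v$ is a pair of functions $y,\pi:(0,1)\to[0,\infty)$, with $y$ nonincreasing, such that

$$
v(t)y(t)-\pi(t)\ \ge\ \max\{0,\ v(t)y(t')-\pi(t')\}\qquad\text{for all }t,t'.
$$

Thus type $t$ willingly buys quantity $y(t)$ for the payment $\pi(t)$. The *revenue* of the menu is $\int_0^1\pi$. We allow $y>1$, so nonnegative combinations of menus are menus. The same holds for integrals of menus that are finite at each $t$.

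**Lemma 2** (Border [Bor91]). *Suppose that a menu satisfies*

$$
\int_0^s y(t)\,dt\le 1-(1-s)^N\qquad\text{for all }s\in(0,1). \tag{1}
$$

*Then one item can be allocated among $N$ buyers so that each buyer, given her quantile $t$, wins with probability $y(t)/N$.*

Charging her $\pi(t)/N$ then gives a truthful $N$-buyer auction with revenue $\int_0^1\pi$.

### 2.2 One inequality

**Lemma 3.** *Fix an item $j$ and $s\in(0,1)$. Let $A$ be the event that $q_{ij}>s$ for all $n$ buyers. Let $Y$ be the smallest $q_{ij}$ among buyers whose favorite is not $j$, with $Y=1$ if there are none. Then*

$$\mathbb E\,[\,1-s/Y\mid A\,]\ \ge\ (1-s)^c .$$

*Proof.* Condition on $A$ throughout. For $t\in(s,1)$, a given buyer has $q_{ij}<t$ with probability

$$r=\frac{t-s}{1-s}\le t.$$

If in addition $j$ is not her favorite, one of her other quantiles is below $t$. That is an independent event of probability at most $mt$. By the union bound,

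$$\Pr[Y<t]\le\min\{nr\cdot mt,\ nr,\ 1\}.$$

The derivative of $\ln(1-s/t)$ in $t$ is $\frac{s}{t(t-s)}$, and $\frac{dt}{t-s}=\frac{dr}r$. Using $t\ge r$, we get

$$
\begin{aligned}
\ln(1-s)-\mathbb E\ln(1-s/Y)
&=\int_s^1\Pr[Y<t]\,\frac{s\,dt}{t(t-s)}\\
&\le s\int_0^1\min\Big\{nm,\ \frac nr,\ \frac1{r^2}\Big\}\,dr\ =\ s(c-1).
\end{aligned}
$$

Jensen's inequality gives $\mathbb E[1-s/Y]\ge(1-s)\,e^{-s(c-1)}\ge(1-s)^c$. ∎

### 2.3 The construction

Take any truthful mechanism for $n$ buyers. Let $x_{ij}$ and $u_i$ be buyer $i$'s interim probability of getting item $j$ and her interim utility, as functions of her own quantiles. Almost surely, her interim payment is

$$
\sum_j\Big(v_j(q_{ij})\,x_{ij}-u_i\cdot\mathbf 1[\,j\text{ is her favorite}\,]\Big). \tag{2}
$$

For each item $j$, we build a menu that collects the $j$-th terms of these payments and satisfies (1).

Fix $i$, $j$, and buyer $i$'s quantiles for the other items. Let $z$ be the smallest of those quantiles. Write $v(t),x(t),u(t)$ for $v_j,x_{ij},u_i$ as functions of $t=q_{ij}$. Item $j$ is her favorite when $t\le z$. Incentive compatibility says that

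$$
u(t)\ \ge\ u(t')+\big(v(t)-v(t')\big)\,x(t')\qquad\text{for all }t,t'. \tag{3}
$$

So $u$ is nonincreasing. Adding (3) to its copy with $t$ and $t'$ exchanged gives $(v(t)-v(t'))(x(t)-x(t'))\ge0$. Since $x(t)$ depends on $t$ only through $v(t)$, the function $x$ is nonincreasing too.

**Where $j$ is the favorite, keep the mechanism.** Give type $t\le z$ the quantity $x(t)$ for the payment

$$v(t)x(t)-u(t)+u(z).$$

Types $t>z$ get nothing and pay nothing.

By (3), any of the entries $t'\le z$ gives type $t$ utility at most $u(t)-u(z)$, with equality when $t'=t$. This bound is nonnegative for $t\le z$ and nonpositive for $t\ge z$. The payments are nonnegative, because no entry gives type $z$ positive utility. So this is a menu.

**Elsewhere, post prices.** For $\tau\in(z,1)$, selling one unit at price $v(\tau)$ to all types $t\le\tau$ is a menu with revenue $\tau v(\tau)$. Add these menus to the first one, with weights $x(\tau)\,d\tau/\tau$.

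The total is a menu $(y,\pi)$. It is finite because $y(t)\le1+\ln(1/t)$ and $\pi(t)\le v(t)y(t)$. Its revenue is

$$
\int_0^1\pi=\int_0^z\big(v(t)x(t)-u(t)+u(z)\big)\,dt+\int_z^1v(t)x(t)\,dt. \tag{4}
$$

For $s\in(0,1)$, its quantities satisfy

$$
\int_0^s y=\int_0^{\min(s,z)}x(t)\,dt+\int_z^1x(t)\min\Big\{1,\frac st\Big\}\,dt=\int_0^1x(t)\sigma(t)\,dt, \tag{5}
$$

where the buyer's *score* is

$$
\sigma(t)=\begin{cases}1 & \text{if } t\le s,\\ s/t & \text{if } t>s\text{ and } j\text{ is not her favorite},\\ 0&\text{otherwise.}\end{cases}
$$

Now average this menu over buyer $i$'s other quantiles, and sum over $i$. Call the resulting menu $(y_j,\pi_j)$.

**Revenue.** Individual rationality gives $u(z)\ge0$. Hence the integrands in (4), which are nonnegative, are at least the $j$-th term of (2). So $\sum_j\int_0^1\pi_j$ is at least the revenue of the original mechanism.

**Feasibility.** By (5), $\int_0^sy_j$ is the expected score of the buyer who wins item $j$ in the original mechanism, counting $0$ if nobody wins. Every score is at most $1$. On the event $A$ of Lemma 3, which has probability $(1-s)^n$, every score is at most $s/Y$. Therefore

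$$
\int_0^s y_j\ \le\ 1-(1-s)^n\,\mathbb E[\,1-s/Y\mid A\,]\ \le\ 1-(1-s)^{n+c}.
$$

By Lemma 2, item $j$ can be sold on its own to $n+\lceil c\rceil$ buyers for revenue $\int_0^1\pi_j$. Summing over $j$ proves Theorem 1. ∎

## 3. Proof of the Main Theorem

**Part (a).** Since $n+\lceil c\rceil=O(n\log(2+m/n))$, Theorem 1 gives (a), even with $\varepsilon=0$.

**Part (b).** In a single-item auction with $N\ge n$ buyers, we can keep the $n$ buyers with the largest expected payments and simulate the others. Hence

$$
\mathrm{SRev}_N\le \frac Nn\,\mathrm{SRev}_n. \tag{6}
$$

For $m\le n$ we have $\lceil c\rceil\le3\sqrt{nm}$, so Theorem 1 gives

$$\mathrm{Rev}_n\le\big(1+3\sqrt{m/n}\,\big)\,\mathrm{SRev}_n .$$

Thus (b) holds whenever $n\ge9m/\varepsilon^2$.

**Part (c).** We use the classical fact that a posted price is optimal for one buyer and one item [Mye81].

Suppose first that $m\ge n$, and put $L=1+\ln(m/n)$. As in [FFR18] we use a truncated equal-revenue distribution, but we set its low values to zero. For every item, let

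$$v_j(t)=\min\{m,1/t\}\cdot\mathbf 1[t\le1/n].$$

No posted price for an item earns more than $1$. So $\mathrm{SRev}_N\le N\cdot\mathrm{SRev}_1\le Nm$ by (6).

Each value has mean $L\ge 1$ and second moment at most $2m$. A buyer's total value $V$ therefore has mean $mL$ and variance at most $2m^2$. The one-sided Chebyshev inequality gives

$$\Pr[V<mL/2]\le\frac{2m^2}{2m^2+(mL/2)^2}\le\frac89 .$$

Let $\alpha=(1-1/n)^{n-1}\ge1/e$ be the probability that all other buyers value a given item at zero. Consider the following mechanism. A buyer whose reported total is at least $mL/2$ pays $\alpha mL/2$, and receives every item for which she alone reported a positive value. Other buyers get nothing and pay nothing.

Truth-telling gives interim utility $\alpha\max\{0,V-mL/2\}$, and no report gives more. So the mechanism is truthful, and

$$\mathrm{Rev}_n\ge n\cdot\frac19\cdot\frac{\alpha mL}2\ge\frac{nmL}{49}.$$

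Hence $\mathrm{SRev}_N\ge(1-\varepsilon)\mathrm{Rev}_n$ forces $N\ge(1-\varepsilon)\,n\,(1+\ln(m/n))/49$.

If $m<n$, we only need to force $N=\Omega(n)$. Let each value be $1$ with probability $1/n$ and $0$ otherwise. Then $\mathrm{SRev}_N\le Nm/n$, while posting price $1$ on each item shows $\mathrm{Rev}_n\ge(1-1/e)m$. ∎

**Remark.** For regular distributions, the Bulow–Klemperer theorem [BK96] says that separate second-price auctions with $N+1$ buyers earn at least $\mathrm{SRev}_N$. With $n+\lceil c\rceil+1$ buyers they therefore earn at least $\mathrm{Rev}_n$. With $n$ buyers they earn at least $(1-1/n)\mathrm{SRev}_n$, by (6). Together with (b), this gives [FFR18, Corollary 1.4].

## 4. The bundling theorems

The two other theorems of [FFR18] concern one original buyer. For some $k$ depending only on $\varepsilon$, they state the following.

- Theorem 1.3: $\max\{\mathrm{SRev}_k,\mathrm{BRev}_k\}\ge(1-\varepsilon)\mathrm{Rev}_1$.
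- Theorem 1.5: $\mathrm{BVCG}_k\ge(1-\varepsilon)\mathrm{Rev}_1$ if each $D_j$ is *regular*, meaning that $t\,v_j(t)$ is concave.

The original proofs take $k$ exponential in a power of $1/\varepsilon$. Cai and Saxena [CS21] prove an analogue of the first statement for any $n$, with $O(n/\varepsilon)$ buyers and entry-fee auctions in place of the grand bundle. Huang [Hua26] proves the second with $k=2$ and $\varepsilon=0$, and shows that the first fails for $\varepsilon=0$ and constant $k$.

**Theorem 4.**

*(i) For every $k\ge2$, $\ \mathrm{Rev}_1\le\mathrm{BVCG}_k+\frac4k\mathrm{SRev}_k$.*

*(ii) (Huang) If each $D_j$ is regular, then $\mathrm{Rev}_1\le\mathrm{BVCG}_2$.*

Part (i) gives Theorem 1.3 of [FFR18] with $k=\lceil4/\varepsilon\rceil$, and part (ii) gives Theorem 1.5.

The proof of the next lemma follows Huang's coordinate-replacement argument. Our addition is to let the two copies of a value be dependent.

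**Lemma 5.** *Let $(X_j,X_j')$, $j=1,\dots,m$, be independent pairs, where $X_j$ and $X'_j$ both have distribution $D_j$ but may depend on each other. Let $V=\sum_j X_j$ and $V'=\sum_j X'_j$. Then*

$$
\mathrm{Rev}_1\le\mathbb E\min\{V,V'\}+\sum_je_j,\qquad
e_j=\sup_{a\ge0}\Big(a\Pr[X_j\ge a]-\mathbb E\min\{X_j,X_j',a\}\Big).
$$

*Proof.* Assume first that the values are bounded. Take a truthful one-buyer mechanism with allocation $x$, payment $p$ and utility $u$, as functions of the value vector $b$. Put $w(b)=\sum_jb_j-u(b)$. Then

$$w(b)\le\sum_j b_j\qquad\text{and}\qquad p(b)=w(b)-\sum_jb_j\big(1-x_j(b)\big).$$

Let $H^j=(X'_1,\dots,X'_j,X_{j+1},\dots,X_m)$, which has the same distribution as $X=H^0$. We have

$$
w(X)=\min\{w(X),w(X')\}+\big(w(X)-w(X')\big)^+\le\min\{V,V'\}+\sum_j\big(w(H^{j-1})-w(H^j)\big)^+ .
$$

Therefore

$$
\mathbb E\,p(X)\le\mathbb E\min\{V,V'\}+\sum_j\mathbb E\Big[\big(w(H^{j-1})-w(H^j)\big)^+-X_j\big(1-x_j(H^{j-1})\big)\Big].
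$$

In the $j$-th bracket, fix the coordinates other than $j$. They are independent of $(X_j,X'_j)$. Since $u$ is convex with subgradient $x$, the function $g=1-x_j\in[0,1]$ is nonincreasing along the remaining line, and $w$ is an integral of $g$. So the bracket equals

$$\int_{\min\{X_j,X'_j\}}^{X_j}g(\xi)\,d\xi\ -\ X_j\,g(X_j).$$

This expression is linear in $g$. On the bounded range of values, $g$ is the average over $\theta\in(0,1)$ of the indicators of $\{g>\theta\}$. Each such set has the form $[0,a)$ or $[0,a]$. For its indicator, the expression is at most

$$a\,\mathbf 1[X_j\ge a]-\min\{X_j,X_j',a\}.$$

Hence the bracket has expectation at most $e_j$.

For unbounded values, cap every $X_j$ and $X_j'$ at $M$. This increases neither $\mathbb E\min\{V,V'\}$ nor any $e_j$. Let $M\to\infty$ and apply Fatou's lemma, which is valid because $p\ge p(0)$ by incentive compatibility. ∎

*Proof of Theorem 4(i).* Put

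$$R_j=\sup_{a\ge0}\ a\cdot\min\Big\{\Pr_{X\sim D_j}[X\ge a],\ \frac1k\Big\}.$$

A price that one buyer accepts with probability $s$ is accepted by one of $k$ buyers with probability $1-(1-s)^k\ge\frac12\min\{ks,1\}$. Hence

$$\sum_jR_j\le\frac2k\,\mathrm{SRev}_k. \tag{7}$$

Draw $k$ buyers, with total values $V_1,\dots,V_k$. Let $X_j=v_j(q_{1j})$, so that $V=V_1$. Define

$$X'_j=\begin{cases}v_j(q_{2j})&\text{if }\min\{q_{1j},q_{2j}\}\le1/k,\\ v_j(q_{1j})&\text{otherwise.}\end{cases}$$

Exchanging two independent uniform variables on a symmetric event preserves their joint distribution. So $X'_j\sim D_j$, and Lemma 5 applies.

The inequality $X_j>X'_j$ requires $q_{1j}\le1/k$. Therefore

$$e_j\le\sup_{a\ge0} a\Pr[X_j\ge a>X'_j]\le R_j .$$

Next, $V'\le V_2+\sum_jv_j(1/k)$. As in [CS21], we split on whether $V_1$ is the strictly largest total, an event of probability at most $1/k$. If it is not, then $V=V_1$ is at most the second-largest total. If it is, then $V_2$ is at most the second-largest total. So

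$$\mathbb E\min\{V,V'\}\le\mathrm{BVCG}_k+\frac1k\sum_jv_j(1/k)\le\mathrm{BVCG}_k+\sum_jR_j .$$

Lemma 5 and (7) finish the proof. ∎

*Proof of Theorem 4(ii).* Take $X'$ independent of $X$, so that $\mathbb E\min\{V,V'\}=\mathrm{BVCG}_2$. It suffices to show that $e_j\le0$.

Fix $a$ and let $s=\Pr[X_j\ge a]$. The cases $s\in\{0,1\}$ are immediate, so let $0<s<1$. The larger of two independent quantiles has density $2t$. The nonnegative concave function $t\,v_j(t)$ lies above the segment from $(s,s\,v_j(s))$ to $(1,0)$. Hence

$$
\mathbb E\min\{X_j,X'_j,a\}=as^2+2\int_s^1t\,v_j(t)\,dt\ \ge\ as^2+(1-s)\,s\,v_j(s)\ \ge\ as. \qquad∎
$$

## Appendix: proof of Lemma 2

This is the standard separation argument; see [Bor91, HR15].

Let $K\subset L^2(0,1)$ consist of the functions $t\mapsto\sum_i\Pr[i\text{ wins}\mid q_i=t]$, over all rules that allocate at most one unit among $N$ buyers. These rules form a closed, bounded, convex subset of a Hilbert space, which is weakly compact. Its image $K$ under a bounded linear map is therefore convex and closed.

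Since $y$ is nonincreasing, (1) implies $y\le N$. It also implies $\int_By\le1-(1-|B|)^N$ for every measurable set $B$. So for every $g\in L^2(0,1)$,

$$
\int_0^1gy\ \le\int_0^\infty\Big(\int_{\{g>\theta\}}y\Big)d\theta\ \le\int_0^\infty\Pr\big[\max_ig(q_i)>\theta\big]\,d\theta\ =\ \mathbb E\max_ig(q_i)^+ .
$$

The right side equals $\int_0^1 gy^*$, where $y^*\in K$ comes from giving the item to a buyer with the largest $g(q_i)$ whenever that is positive. Thus no hyperplane strictly separates $y$ from $K$, and so $y\in K$.

Permuting the buyers at random makes each buyer's winning probability equal to $y(t)/N$ outside a null set of $t$. If exactly one buyer reports a quantile $t$ in that null set, give her the item with probability $y(t)/N$ and give the others nothing. The equality then holds for every $t$. ∎
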